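# Equivalence of quasi-adiabatic quantum Monte Carlo and imaginary-time Schrödinger dynamics beyond the adiabatic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-adiabatic quantum Monte Carlo (QAQMC) method replaces the imaginary-time propagator by a product of $M$ evolving Hamiltonians. The two evolutions are known to agree to first order in the ramp velocity. We prove two nonperturbative versions of this correspondence. First, when one operator is assigned the time $1/|E_0|$, with $E_0$ the ground-state energy, the evolved vectors differ by $O(M^{-1/2})$. This holds with no gap assumption, uniformly in the system size, and the exponent is optimal. For the transverse-field Ising chain it implies that the full Kibble-Zurek finite-size scaling functions of the magnetization coincide. Second, we consider transverse-field models with arbitrary finite-range classical interactions, in any dimension and at any fixed velocity. Here QAQMC is thermodynamically equivalent to Schrödinger evolution with a self-consistent clock, in which one operator takes the time $1/|\langle\mathcal H\rangle|$. This clock can be measured within the QAQMC run.

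## I. Introduction

Projector quantum Monte Carlo methods can follow a many-body system whose couplings change in imaginary time. De Grandi, Polkovnikov, and Sandvik [2] did this by sampling the time-ordered exponential. Liu, Polkovnikov, and Sandvik [1] then introduced the simpler QAQMC method, which samples a product of Hamiltonians and covers a whole range of couplings in one run. It has been applied to quantum-critical points [1] and to quantum annealing of spin glasses [3].

Let $x\in[0,1]$ label the position along the whole operator string. Write $K(x)=-\mathcal H(x)$, including the constant offset used in the simulation, and let $K_j=K(x_j)$ with $x_j=(j-\frac12)/M$. The method computes the asymmetric expectation values

$$
\langle O\rangle_t=\frac{\langle\Psi_L|K_M\cdots K_{t+1}\,O\,K_t\cdots K_1|\Psi_R\rangle}{Z_M},\qquad Z_M=\langle\Psi_L|K_M\cdots K_1|\Psi_R\rangle. \tag{1}
$$

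In the usual two-way protocol, $K(1-x)=K(x)$ and $\Psi_L=\Psi_R$, so $t=M/2$ gives a true expectation value. Our $M$ is the $2M$ of Ref. [1], and our grid is shifted by half a step.

A comparison with Schrödinger dynamics requires a *clock*, a positive continuous function $g(x)=d\tau/dx$. With $U_g(x,y)=T\exp\int_y^x gK\,dx'$, the counterpart of Eq. (1) is

$$
\langle O\rangle_{g,x}=\frac{\langle\Psi_L|U_g(1,x)\,O\,U_g(x,0)|\Psi_R\rangle}{\mathcal Z[g]},\qquad \mathcal Z[g]=\langle\Psi_L|U_g(1,0)|\Psi_R\rangle. \tag{2}
$$

The central analytical result of Ref. [1] is that the two evolutions agree to first order in the velocity $v=|E_0|\Delta_\lambda$, where $\Delta_\lambda$ is the change of the coupling per operator. This corresponds to the clock

$$
g_0(x)=M/|E_0(x)|. \tag{3}
$$

The derivation uses adiabatic perturbation theory. Dynamic scaling studies, however, work at $vL^{z+1/\nu}$ of order one or larger, where all orders contribute. Later accounts repeat the leading-order statement [4], or describe the dynamics as slightly different but adequate for scaling [5]. We know of no proof that goes further.

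Here we remove the expansion in $v$. For the clock (3), we obtain a gap-independent bound on the evolved vector, Eq. (11), and a bound on expectation values at any velocity, Eq. (12). When the number of spins $N$ grows at fixed $M/N$, the clock (3) is in general incorrect. We show that it must be replaced by the unique solution of

$$
g_*(x)\,\langle-\mathcal H(x)\rangle_{g_*,x}=M. \tag{4}
$$

With this clock the relative entropy per site of the two path ensembles vanishes, Eq. (20), however fast the ramp is.

Section II treats finite systems, and Sec. III the thermodynamic limit. Section IV applies both results to transverse-field Ising models (TFIMs). Section V discusses related work and what remains open.

## II. Nonperturbative theory for finite systems

Let $K(x)\neq0$ be a positive semidefinite matrix, and define

$$
A(x)=\frac{\mathcal H(x)-E_0(x)}{|E_0(x)|}=1-\frac{K(x)}{\|K(x)\|},\qquad 0\le A\le1 .
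$$

We assume that $A$ is Lipschitz and that its derivative has finite total variation in operator norm. Set

$$
a=\sup\|A'\|,\qquad \Lambda=2a+\operatorname{Var}(A'). \tag{5}
$$

For linear ramps, $\Lambda$ is bounded independently of the size and of the gap. Indeed, on each leg $K$ is affine, so $e=\|K\|$ is convex and $|e'|\le\|K'\|$. Put $b=\|K'\|/\min e$. Then $A'=-K'/e+Ke'/e^2$ has norm at most $2b$ and variation at most $2b+4b^2$ on each leg. The turning point adds at most $4b$. Since $\|K'\|$ and $e$ are both extensive, $b=O(1)$.

### A. Imaginary-time Schrödinger dynamics

Use the time $u=Mx$, write $A_u=A(u/M)$, and let a dot denote $d/du$. Up to a scalar factor, evolution with the clock (3) is

$$
\dot\psi=-A_u\psi,\qquad\|\psi(0)\|=1, \tag{6}
$$

so that $\|\psi(u)\|\le1$. We need two properties of the solution.

#### 1. Excitation energy

Let $w=A_u\psi=-\dot\psi$. Then

$$
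d\|w\|^2=2\operatorname{Re}\langle w|\dot A|\psi\rangle\,du-2\langle w|A_u|w\rangle\,du,
$$
$$
d\langle\psi|\dot A|\psi\rangle=-2\operatorname{Re}\langle w|\dot A|\psi\rangle\,du+\langle\psi|d\dot A|\psi\rangle .
$$

The driving terms cancel in the sum. We integrate, using $\|\dot A\|\le a/M$ and $\operatorname{Var}(\dot A)=\operatorname{Var}(A')/M$. For all $u\le M$ this gives

$$
\|w(u)\|^2+2\int_0^u\langle w|A_{u'}|w\rangle\,du'\le W^2,\qquad W^2\equiv\|A(0)\psi(0)\|^2+\frac{\Lambda}{M}. \tag{7}
$$

#### 2. Ground-state amplitude

For this estimate we also assume that $K(x)$ has non-negative entries and is irreducible. Its normalized ground state $\phi_u$ is then positive and Lipschitz in $u$. Take $\psi(0)=\phi_0$. The solution stays positive, so we can write $\psi_\sigma=\phi_\sigma e^{f_\sigma}$. The argument below is a time-dependent form of the Donsker-Varadhan variational bound [6].

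For $\sigma\ne\sigma'$ put $c_{\sigma\sigma'}=-A_{\sigma\sigma'}\phi_\sigma\phi_{\sigma'}\ge0$, and let $\chi_\sigma=\phi_\sigma f_\sigma$. Using $A\phi=0$ and the symmetry of $c$,

$$
\sum_\sigma\phi_\sigma^2\frac{\dot\psi_\sigma}{\psi_\sigma}
=\sum_{\sigma\ne\sigma'}c_{\sigma\sigma'}\big[\cosh(f_\sigma-f_{\sigma'})-1\big]
\ge\frac12\sum_{\sigma\ne\sigma'}c_{\sigma\sigma'}(f_\sigma-f_{\sigma'})^2=\langle\chi|A|\chi\rangle .
$$

Since $\langle\dot\phi|\phi\rangle=0$, the quantity $G=\sum_\sigma\phi_\sigma^2f_\sigma$ obeys

$$
\dot G\ge2\langle\dot\phi|\chi\rangle+\langle\chi|A|\chi\rangle\ge-\langle\dot\phi|A^{-1}|\dot\phi\rangle,
$$

where the inverse is taken on the excited states. We have $G(0)=0$, and Jensen's inequality gives $\ln\langle\phi|\psi\rangle\ge G$. Returning to physical time,

$$
\langle\phi_M|\psi(M)\rangle\ge e^{-\mathcal I},\qquad
\mathcal I=\int d\tau\sum_{n\neq0}\frac{|\langle n|\partial_\tau|0\rangle|^2}{E_n-E_0}. \tag{8}
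$$

The exponent $\mathcal I$ is proportional to $v$ and involves only equilibrium quantities. It has the form of a first-order result, but the inequality holds at every velocity.

### B. Operator-product evolution

No sign condition is needed in this subsection. Let $B_j=A(x_j)$, and define

$$
y_j=(1-B_j)\,y_{j-1}=\frac{\mathcal H(x_j)}{E_0(x_j)}\,y_{j-1},\qquad y_0=\psi(0).
$$

Integrating Eq. (6) over $I_j=[j-1,j]$, we find that the error $\epsilon_j=\psi(j)-y_j$ satisfies exactly

$$
\epsilon_j=(1-B_j)\epsilon_{j-1}+B_jp_j+q_j, \tag{9}
$$
$$
p_j=\int_{I_j}(j-u)\,w(u)\,du,\qquad q_j=\int_{I_j}(B_j-A_u)\,\psi(u)\,du .
$$

By linearity, $\epsilon=\epsilon^{p}+\epsilon^{q}$, where each part starts at zero and is driven by one of the two sources.

For the first part, convexity of $|\cdot|^2$ in the eigenbasis of $B_j$ gives

$$
\|(1-B_j)\epsilon+B_jp\|^2\le\langle\epsilon|1-B_j|\epsilon\rangle+\langle p|B_j|p\rangle\le\|\epsilon\|^2+\langle p|B_j|p\rangle .
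$$

These errors therefore add in squares. The Cauchy-Schwarz inequality gives $\langle p_j|B_j|p_j\rangle\le\frac12\int_{I_j}\langle w|B_j|w\rangle\,du$. On $I_j$ we have $\|B_j-A_u\|\le a/2M$. Hence, by Eq. (7),

$$
\|\epsilon^p_t\|^2\le\frac12\int_0^M\Big[\langle w|A_u|w\rangle+\frac a{2M}\|w\|^2\Big]du\le\frac{1+a}{4}\,W^2. \tag{10}
$$

For the second part, split $\psi(u)$ in $q_j$ into $\psi(j-\frac12)$ and a remainder. The midpoint rule gives $\|\int_{I_j}(B_j-A_u)\,du\|\le\frac18\operatorname{Var}_{I_j}(\dot A)$. The remainder has norm at most $W|u-j+\frac12|$, so it contributes at most $aW/12M$. Each $1-B_j$ is a contraction, and therefore

$$
\|\epsilon_t^q\|\le\sum_j\|q_j\|\le\frac{W^2}{8}+\frac{aW}{12}.
$$

For $W\le4$ the two parts sum to at most $(1+a/3)W$. For $W>4$ the trivial bound $\|\epsilon_t\|\le2$ suffices. We have proved that, for every $t\le M$,

$$
\boxed{\;\|y_t-\psi(t)\|\le(1+\Lambda)\sqrt{\|A(0)\psi(0)\|^2+\Lambda/M}\;} \tag{11}
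$$

For an initial ground state, the right side is $\varepsilon_M\equiv(1+\Lambda)\sqrt{\Lambda/M}$.

The exponent $\frac12$ cannot be improved. Take $A(x)=\operatorname{diag}(x,0)$, $\psi(0)=(1,0)$, and $t=\sqrt M$. The first component of $\psi(t)$ is $e^{-1/2}$, while that of $y_t$ is

$$
\prod_{j\le t}(1-x_j)=\exp\Big[-\frac12-\frac1{6\sqrt M}+O(M^{-1})\Big].
$$

### C. Expectation values

Assume again that $K$ has non-negative entries and is irreducible. Let $\Psi_R$ and $\Psi_L$ be the ground states at the two ends. Equation (11) applies to the ket and, with the string reversed, to the bra.

With the normalization used above, the numerators of Eqs. (1) and (2) differ by at most $2\varepsilon_M\|O\|$, and the denominators by at most $\varepsilon_M$. By Eq. (8), the Schrödinger denominator is at least $e^{-\mathcal I}$.

If $O$ is diagonal, Eq. (1) is an average with non-negative weights, so $|\langle O\rangle_t|\le\|O\|$. The same bound holds for any $O$ at the symmetric point of a two-way string. In either case we use the identity $n/z-n'/z'=[(n-n')+(n'/z')(z'-z)]/z$, with primes on the QAQMC quantities, and obtain

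$$
\boxed{\;\big|\langle O\rangle_t-\langle O\rangle_{g_0,t/M}\big|\le3(1+\Lambda)\sqrt{\Lambda/M}\;e^{\mathcal I}\,\|O\|\;} \tag{12}
$$

The small parameter is $1/M$. The non-adiabatic effects, measured by $\mathcal I$, need not be small.

On a uniform grid, the velocity $|E_0|\Delta_\lambda$ varies along the ramp. A strictly constant velocity corresponds to the grid $\Delta_\lambda=v/|E_0(\lambda)|$. For that grid $d\lambda/dx$ is Lipschitz on each leg, so $\Lambda$ is again bounded.

## III. Thermodynamic limit at fixed velocity

At fixed $\mu=M/N$, the exponent $\mathcal I$ is extensive and Eq. (12) gives no information. We therefore compare the two ensembles of paths directly.

Consider $N=L^d$ spins on a periodic lattice, with

$$
K(x)=\sum_i\big[D_i(\sigma^z,x)+h_i(x)\,\sigma_i^x\big], \tag{13}
$$

where $D_i$ depends on the spins within distance $R$ of site $i$. The coefficients are Lipschitz in $x$, and

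$$
0<c\le D_i\le c',\qquad0\le h_i\le c',\qquad|\partial_xD_i|\le\Gamma D_i,\qquad|\partial_xh_i|\le\Gamma h_i .
$$

The lower bound on $D_i$ is a choice of energy offset. Disorder and frustration are allowed. Both boundary states are $|+\rangle$, the normalized uniform superposition, and we write $D=\sum_iD_i$.

Below, $\mu$ lies in an arbitrary fixed compact subset of $(0,\infty)$. The symbol $C$ denotes constants that depend only on this subset and on $d,R,c,c',\Gamma$. We may assume that $N$ is large.

### A. Self-consistent clock

The series expansion of $\mathcal Z[g]$ defines a probability measure $P_g$. A configuration consists of $n\ge0$ events at positions $X_1<\dots<X_n$, together with spin states $\sigma_0,\dots,\sigma_n$. Its density is

$$
\frac{2^{-N}}{\mathcal Z[g]}\prod_{j=1}^n g(X_j)\,K_{\sigma_j\sigma_{j-1}}(X_j). \tag{14}
$$

Three facts follow from this expression.

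1. The mean density of events at $x$ is $g(x)\langle K(x)\rangle_{g,x}$.
2. Given the spin world lines, the diagonal events form a Poisson process of intensity $gD$.
3. The world lines are distributed as independent spins flipping at rates $gh_i$, reweighted by $\exp\int gD\,dx$.

*Existence.* The map $g\mapsto M/\langle K(x)\rangle_{g,x}$ is continuous. It preserves the set of continuous functions with $0\le g\le\mu/c$, because $\langle K\rangle_{g,x}\ge cN$. At fixed $N$ its image is uniformly Lipschitz. Schauder's fixed-point theorem then gives a solution $g_*$ of Eq. (4).

*Bounds.* Reversing the entire world line of one spin changes $\int g_*D\,dx$ by at most $C$. Hence two components of $U_{g_*}(x,0)|+\rangle$ that differ by one spin have ratio at most $e^C$. It follows that $\langle\sigma_i^x\rangle_{g_*,x}\le e^C$, and so

$$
1/C\le g_*\le\mu/c. \tag{15}
$$

*Uniqueness.* Write $P_*=P_{g_*}$, let $S(\cdot|\cdot)$ denote relative entropy, and define

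$$
F[g]=\ln\mathcal Z[g]-M\int_0^1\ln g\,dx .
$$

Under $P_*$ the mean event density is $M$. Equation (14) therefore gives

$$
F[g]-F[g_*]=S(P_*|P_g)\ge0. \tag{16}
$$

Equality requires $P_g=P_*$, and the sectors $n=0$ and $n=1$ then force $g=g_*$. Thus $g_*$ is the unique minimizer of $F$ and the unique solution of Eq. (4).

For a two-way string, uniqueness implies $g_*(1-x)=g_*(x)$. The midpoint then gives a true expectation value in a Schrödinger-evolved state.

### B. Equivalence of the ensembles

We place the QAQMC ensemble on the same configuration space. Draw $\sigma_0,\dots,\sigma_M$ with the QAQMC weights. Independently, draw $M$ uniform points in $[0,1]$ and sort them to obtain the $X_j$. Call the resulting measure $Q$.

Let $\mathcal N(y)$ be the number of events in $[0,y]$. For two ordered sequences of equal length, the sum of distances between corresponding points equals the $L^1$ distance between their counting functions. Under $Q$, $\mathcal N(y)$ is binomial, so

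$$
\mathbb E_Q|\mathcal N(y)-My|\le\tfrac12\sqrt M,\qquad\mathbb E_Q\sum_j|X_j-x_j|\le\sqrt M. \tag{17}
$$

The logarithm of each nonzero entry of $K$ is $\Gamma$-Lipschitz. Dividing the density of $Q$ by Eq. (14) and averaging the logarithm, we find

$$
S(Q|P_g)=F[g]-\ln\frac{Z_M}{M!}+r_M,\qquad|r_M|\le\Gamma\sqrt M, \tag{18}
$$

where $r_M$ does not depend on $g$. So $g_*$ is exactly the clock that minimizes the relative entropy. We now bound $F[g_*]$ in three steps.

#### 1. Decoupling into boxes

Divide the lattice into boxes with sides between $\ell$ and $2\ell$, where $\ell=\lfloor N^{1/(d+2)}\rfloor$. Replace $D_i$ by $c$ whenever $i$ is within distance $R$ of another box. We mark the resulting model by a tilde. It satisfies the same assumptions, and so has its own self-consistent clock $\tilde g$.

The matrix $K-\tilde K$ is diagonal, with entries between $0$ and $CN/\ell$. With Eqs. (15) and (16), this gives

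$$
\tilde Z_M\le Z_M,\qquad F[g_*]\le F[\tilde g]\le\tilde F[\tilde g]+CN/\ell. \tag{19}
$$

#### 2. Concentration of the events

Under $\tilde P_{\tilde g}$, assign each diagonal event to site $i$ with probability $\tilde D_i/\tilde D$. The boxes are then independent. The number $n_B$ of events in a box satisfies

$$
\mathbb E\,e^{n_B}=\tilde{\mathcal Z}_B[e\tilde g]/\tilde{\mathcal Z}_B[\tilde g]\le e^{C\ell^d},
$$

since $\tilde{\mathcal Z}_B\ge1$ and $\|\tilde K_B\|\le C\ell^d$. Hence $\mathbb E\,n_B^2\le C\ell^{2d}$. For any bounded $f$, the sum $\sum_jf(X_j)$ therefore has mean $M\int f$ and variance at most $CN\ell^d\sup f^2$.

Set $\delta=C_1\sqrt{N\ell^d}$, with $C_1$ a large constant. Note that $\delta=o(N)$. By Markov's inequality, with probability at least $\frac12$ we have simultaneously

$$
|n-M|\le\delta,\qquad\int_0^1|\mathcal N(y)-My|\,dy\le\delta,\qquad\sum_j\ln\tilde g(X_j)\le M\!\int\ln\tilde g+\delta .
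$$

The first two conditions imply $\sum_j|X_j-(j-\frac12)/n|\le2\delta$. Moving all events to the regular $n$-point grid thus changes the product of matrix elements by a factor of at most $e^{2\Gamma\delta}$. The ordered positions occupy a volume of at most $1/n!$. Summing Eq. (14) over these configurations gives

$$
\tfrac12\,e^{\tilde F[\tilde g]}\le e^{C\delta}\sum_{|n-M|\le\delta}\frac{\tilde Z_n}{n!},
$$

where $\tilde Z_n$ is the QAQMC normalization with $n$ operators.

#### 3. Fixing the string length

Let $p=\min(n,M)$. The first $p$ points of the $n$-point and $M$-point grids differ by a total distance of at most $\delta$. The remaining operators act on $\langle+|$, and componentwise

$$
cN\langle+|\;\le\;\langle+|\tilde K(x)\;\le\;2c'N\langle+| .
$$

It follows that $\tilde Z_n\le e^{C\delta}N^{n-M}\tilde Z_M$. Also $M!/n!\le e^{C\delta}N^{M-n}$. Together with the previous step, these give $\tilde F[\tilde g]\le\ln(\tilde Z_M/M!)+C\delta$.

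Both $\delta$ and $N/\ell$ are of order $N^{(d+1)/(d+2)}$. Equations (18) and (19) now yield

$$
\boxed{\;\frac1N\,S(Q|P_*)\le C\,N^{-1/(d+2)}\;} \tag{20}
$$

This holds for every model of the form (13) and at every fixed velocity. Nothing has been assumed about gaps, correlations, or phase transitions along the ramp.

### C. Expectation values

Put $\kappa=N^{-1/(2d+4)}$, so that $S\equiv S(Q|P_*)\le CN\kappa^2$. Fix $t$ and let $x=t/M$.

#### 1. Elapsed time

Let $\tau_*(x)=\int_0^xg_*$, and let $Y$ be the sum of $1/D$ over the diagonal events in $[0,x]$. By fact 2, for $|\theta|\le1$,

$$
\ln\mathbb E_{P_*}\big[e^{\theta NY}\,\big|\,\text{world lines}\big]=\int_0^xg_*D\,(e^{\theta N/D}-1)\,dx'\le\theta N\tau_*(x)+C\theta^2N .
$$

Apply the entropy inequality $\mathbb E_Qf\le S+\ln\mathbb E_{P_*}e^f$ to $f=\kappa N|Y-\tau_*|$. The result is $\mathbb E_Q|Y-\tau_*|\le C\kappa$. By Eq. (17), replacing each $X_j$ by $x_j$ changes $Y$ by $O(N^{-1/2})$ in mean. Therefore

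$$
\hat\tau_t=\sum_{j\le t}\frac{\delta_{\sigma_j,\sigma_{j-1}}}{K_{\sigma_j\sigma_j}(x_j)}\qquad\text{satisfies}\qquad\mathbb E_Q\big|\hat\tau_t-\tau_*(t/M)\big|\le C\kappa. \tag{21}
$$

Equation (4) thus never has to be solved in practice. The diagonal operators in the sampled string record the physical time.

#### 2. Local observables

Let $O_i$ be diagonal, with $\|O_i\|\le1$, and let it depend on the spins within a fixed distance $r_0\ge1$ of $i$. Constants may now also depend on $r_0$.

For $r_0\le r<L/2$, let $\gamma_i$ be the $P_*$-expectation of $O_i$ at position $x$, conditioned on the world lines outside the cube of radius $r$ around $i$. This is the Schrödinger value in a finite cube with given boundary world lines. Let $\Omega(r)$ be the largest change in any $\gamma_i$ that a change of these boundary world lines can produce.

Divide the sites into at most $Cr^d$ classes, such that cubes in the same class are more than $2R$ apart. Condition on the world lines outside all cubes of one class. By fact 3, those cubes are then independent under $P_*$.

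Let $S_i$ be the $Q$-averaged relative entropy between the conditional distributions of cube $i$ under $Q$ and $P_*$. The chain rule, and superadditivity of relative entropy with respect to a product measure, give $\sum_{i\in\text{class}}S_i\le S$. Hence $\sum_iS_i\le Cr^dS$. Pinsker's inequality gives $|\mathbb E_QO_i-\mathbb E_Q\gamma_i|\le\sqrt{2S_i}$.

Finally, under $Q$ the spin state at position $x$ differs from $\sigma_t$ on at most $|\mathcal N(x)-t|$ sites. By Eq. (17), this affects the site average by $O(N^{-1/2})$. Applying the Cauchy-Schwarz inequality to the sum over sites, we obtain

$$
\frac1N\sum_i\big|\langle O_i\rangle_t-\mathbb E_Q\gamma_i\big|\le Cr^{d/2}\kappa. \tag{22}
$$

Thus QAQMC always produces Schrödinger expectation values, averaged over distant boundary conditions. Since $\langle O_i\rangle_{g_*,x}=\mathbb E_{P_*}\gamma_i$, we also have

$$
\frac1N\sum_i\big|\langle O_i\rangle_t-\langle O_i\rangle_{g_*,t/M}\big|\le\Omega(r)+Cr^{d/2}\kappa. \tag{23}
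$$

For translation-invariant models the site average can be dropped.

## IV. Results for Ising models

We use the TFIM with the offsets of the stochastic series expansion [7],

$$
K=s\sum_{\langle ij\rangle}(1+\sigma_i^z\sigma_j^z)+(1-s)\sum_i(1+\sigma_i^x),
$$

and the two-way ramp $s(x)=s_{\rm f}(1-|2x-1|)$ with $s_{\rm f}<1$. This model satisfies the assumptions of Secs. II and III, with $\Lambda$ bounded uniformly in $N$.

### A. 1D transverse-field Ising model

For even $L$, the free-fermion solution [8] factorizes over the momenta $k=(2n-1)\pi/L$, $n=1,\dots,L/2$. Define

$$
\omega_k^2=(1-2s)^2\cos^2\tfrac k2+\sin^2\tfrac k2 .
$$

The derivative $\partial_s|0\rangle$ contains only pairs $(k,-k)$. Each has excitation energy $4\omega_k$ and an amplitude of modulus $\sin k/(2\omega_k^2)$. Extending the $s$ integral to the real line, we find

$$
\sum_k\int ds\,\frac{\sin^2k}{16\,\omega_k^5}\le\sum_k\frac{\cos(k/2)}{6\sin^2(k/2)}\le\frac{L^2}{12},
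$$

where we used $\sum_k\sin^{-2}(k/2)=L^2/2$. There are two legs, and $|ds/d\tau|=2s_{\rm f}|E_0|/M\le4L/M$. Hence $\mathcal I\le2L^3/3M$, and Eq. (12) becomes

$$
\big|\langle O\rangle_t-\langle O\rangle_{g_0,t/M}\big|\le\frac{C\|O\|}{\sqrt M}\,\exp\Big(\frac{2L^3}{3M}\Big), \tag{24}
$$

with an absolute constant $C$.

The Kibble-Zurek condition used in Ref. [1] is $M\propto L^3$. The right side of Eq. (24) is then $O(L^{-3/2})$, for every value of the scaled velocity $vL^2$ and at every point of the string. In particular, the scaled magnetization moments $L^{1/4}\langle m_z^2\rangle$ and $L^{1/2}\langle m_z^4\rangle$ of the two evolutions differ by $O(1/L)$. Their scaling functions therefore coincide in full, including the parts that no finite order in $v$ describes.

At fixed velocity we use Eq. (23). For any chain of the form (13), group the world lines into blocks of $2R$ sites. The blocks have nearest-neighbor interactions that are bounded uniformly in $N$. The transfer kernels thus lie between two positive constants, and the standard contraction argument for such kernels [9] gives $\Omega(r)\le Ce^{-r/C}$. Choosing $r\propto\ln N$, we obtain

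$$
\frac1N\sum_i\big|\langle O_i\rangle_t-\langle O_i\rangle_{g_*,t/M}\big|\le C\,N^{-1/6}\sqrt{\ln N}. \tag{25}
$$

This includes disordered and frustrated chains.

### B. 2D and higher-dimensional transverse-field Ising models

For $d\ge2$, Eqs. (20)–(22) hold for every $s_{\rm f}<1$. We now show that $\Omega(r)\to0$ for all ramps with $s_{\rm f}\le s_c$, including those that end exactly at the quantum-critical point.

We use two known results. The ferromagnetic world-line measure obeys the FKG and Griffiths inequalities [10]. Also, for $d\ge2$ the ground-state spontaneous magnetization vanishes at $s_c$ [11]. Equivalently, the magnetization $m_c^+(r)$ at the center of a critical space-time cube of radius $r$ with plus boundary conditions tends to zero as $r\to\infty$.

The functions $\sum_{j\in\operatorname{supp}O_i}\sigma_j^z\pm O_i$ are increasing. By the FKG inequality, $\Omega(r)$ is therefore at most $4\sum_j\langle\sigma^z_j\rangle^+$, where $+$ denotes plus world lines outside the cube.

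Change the time variable to $\int g_*(1-s)\,dx$. The flip rate becomes one, and the coupling becomes $s/(1-s)\le s_c/(1-s_c)$. The time interval has length at most $\mu/c$ and free ends. By the Griffiths inequalities, $\langle\sigma_j^z\rangle^+$ can only increase if we raise the coupling to its critical value, extend the time interval, and impose plus conditions at its ends. For large $r$ this gives

$$
\Omega(r)\le C\,m_c^+(r-r_0),
$$

uniformly in $N$. Taking $N\to\infty$ and then $r\to\infty$ in Eq. (23), we conclude that

$$
\lim_{N\to\infty}\,\max_t\big|\langle O\rangle_t-\langle O\rangle_{g_*,t/M}\big|=0 \tag{26}
$$

for every local diagonal observable and every fixed velocity.

In the finite-size scaling regime, Eq. (12) remains rigorous, but we have no rigorous bound on $\mathcal I$ for $d=2$. If one assumes standard equilibrium scaling, then $\mathcal I=O(vL^{z+1/\nu})$. With $M\propto L^{4.59}$, as in Ref. [1], the error is then $O(L^{-2.29})$. This is smaller than both $\langle m_z^2\rangle\sim L^{-1.04}$ and $\langle m_z^4\rangle\sim L^{-2.07}$. Under that assumption, the scaling functions that enter the Binder-cumulant analysis of Ref. [1] are those of Schrödinger dynamics.

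### C. A solvable test

A simple example shows that the change of clock is necessary. Take $h_i=0$ and $D_i=1+\lambda(x)n_i$, where $n_i=(1+\sigma_i^z)/2$ and $\lambda\ge0$ is not identically zero.

The QAQMC weight of the density $\rho=\sum_in_i/N$ is proportional to $\binom N{\rho N}\prod_j[1+\lambda(x_j)\rho]$. For large $N$ it concentrates at the unique solution of

$$
\ln\frac\rho{1-\rho}=\mu\int_0^1\frac{\lambda\,dx}{1+\lambda\rho}.
$$

Schrödinger evolution gives $\ln[\rho/(1-\rho)]=\int g\lambda\,dx$. The self-consistent clock is $g_*=\mu/(1+\lambda\rho)$, which reproduces the QAQMC result exactly. The ground-state clock $g_0=\mu/(1+\lambda)$ gives a strictly smaller density, and this error persists as $N\to\infty$.

## V. Summary and Discussion

We have extended the first-order correspondence of Ref. [1] to all orders in two regimes. In finite systems, the velocity $|E_0|\Delta_\lambda$ is correct up to an error $O(e^{\mathcal I}M^{-1/2})$. In the thermodynamic limit of the models (13), the exact velocity is $|\langle\mathcal H\rangle|\Delta_\lambda$, with the asymmetric expectation value of the energy. Neither result requires a change to the sampling algorithm.

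The closest analogue of Eq. (11) that we know is Jarret's gap-free comparison of continuous and discrete *unitary* evolution [12]. Related discrete adiabatic bounds assume a gap [13]. Those works treat products of unitaries, whereas the QAQMC factors are dissipative and linear in $\mathcal H$. For a fixed operator, the comparison of $(1-A)^M$ with $e^{-MA}$ belongs to the theory of Chernoff product formulas [14]. The cancellation behind Eq. (7) is what lets us treat a changing operator over $M$ steps of unit size.

For a time-independent Hamiltonian, a relation between the power, the energy, and the imaginary time is familiar from series expansions [5] and from thermal pure quantum states [15]. Equation (4) extends it to evolving, noncommuting Hamiltonians, where a whole function must be determined. The use of relative entropy to prove equivalence of ensembles follows Csiszár [16] and Lewis, Pfister, and Sullivan [17].

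Several questions remain open. The proof of Eq. (20) uses diagonal interactions between sites, so it does not cover Heisenberg exchange, although Sec. II does. Our estimates do not cover the entire crossover $1\ll M/N\ll L^{z+1/\nu}$ between the two regimes. Where phases coexist, Eq. (22) holds, but we have not shown that the two ensembles weight the phases equally. Finally, all results concern the sampled distributions. They do not bound Monte Carlo autocorrelation times, and they give no new numerical estimate of the critical field.
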